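\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{intro_thm}{Theorem}
\newtheorem{intro_prop}[intro_thm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[lemma]{Remark}

\newcommand\matR{\mathbb{R}}
\newcommand\matN{\mathbb{N}}
\newcommand\calX{\mathcal{X}}
\newcommand\bX{\mathbf{X}}
\newcommand\hX{\widehat{\mathbf{X}}}
\newcommand\bY{\mathbf{Y}}
\newcommand\bZ{\mathbf{Z}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A direct construction of boundary maps]{A direct construction of boundary maps for measurable fields of CAT(0)-spaces}
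\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an isometric action of a countable group $\Gamma$ on a measurable field of CAT(0)-spaces of finite telescopic dimension, whose base is ergodic and carries an invariant probability measure. Sarti and Savini, generalizing work of Bader, Duchesne and L\'ecureux, proved that either some Euclidean subfield is invariant, or the extension of the field to a $\Gamma$-boundary has an invariant section at infinity.

We give a short proof of this theorem from the definitions and from textbook facts. It relies neither on the measurable Adams--Ballmann theorem nor on the theory of Caprace and Lytchak behind it, and it needs no case analysis of the relative position of flats.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Furstenberg \cite{Fur63}, many proofs of rigidity begin with an equivariant map from a boundary of a group to the boundary of a space on which it acts. For an amenable group such a map is just a fixed point at infinity. Adams and Ballmann \cite{AB98} showed that an amenable group acting on a proper CAT(0)-space has such a fixed point unless it preserves a flat, and Caprace and Lytchak \cite{CL10} obtained the same dichotomy in finite telescopic dimension. Versions for measurable fields over an amenable base are due to Anderegg and Henry \cite{AH14} and to Duchesne \cite{Duc13}.

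Starting from Duchesne's theorem, Bader, Duchesne and L\'ecureux \cite{BDL16} constructed boundary maps for actions without invariant flats, the source being any boundary in the sense of Bader and Furman \cite{BF14}. Sarti and Savini extended this to measurable fields \cite[Theorem 1]{SS20}. The purpose of this paper is to give a simpler proof of their result, which reads as follows. As in \cite{SS20}, the measure of a probability $\Gamma$-space is invariant and a point counts as a Euclidean space.

\begin{intro_thm}[Sarti--Savini]\label{thm_main}
Fix a countable discrete group $\Gamma$, a $\Gamma$-boundary $B$ and an ergodic standard Borel probability $\Gamma$-space $(\Omega,\mu)$. Let $\Gamma$ act isometrically on a measurable field $\bX$ over $\Omega$ whose fibers are complete separable \textup{CAT(0)}-spaces of finite telescopic dimension, and let $\hX$ be the extended field over $B\times\Omega$. If no Euclidean subfield of $\bX$ is invariant, then $\partial\hX$ has an invariant section.
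\end{intro_thm}

For constant fields this is a statement about cocycles \cite[Proposition 2]{SS20}.

\begin{intro_prop}\label{prop_cocycle}
With $\Gamma$, $B$ and $\Omega$ as above, let $\sigma:\Gamma\times\Omega\to\Isom(\calX)$ be a measurable cocycle, where $\calX$ is a complete separable \textup{CAT(0)}-space of finite telescopic dimension. Then either $\sigma$ preserves a Euclidean subfield of the constant field $\calX$, or there is a $\sigma$-equivariant measurable map $B\times\Omega\to\partial\calX$.
\end{intro_prop}

The proofs in \cite{BDL16,SS20}, which are the only ones we know, have two stages. The first one produces an invariant field of flats over the boundary by quoting the measurable Adams--Ballmann theorem \cite[Theorem 1.8]{Duc13}. Most of the work lies there. That theorem is a measurable version of the theory of \cite{CL10}, which uses gradient flows, the Karlsson--Margulis theorem \cite{KM99}, centers in finite dimensional CAT(1)-spaces \cite{BL05} and inner points \cite{LS07} of asymptotic cones. The second stage examines four possible relative positions of two flats, after a separate reduction to a minimal field without Euclidean factor over $\Omega$.

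We use none of these results. Besides elementary CAT(0) geometry and measure theory, we quote three textbook facts: the Euclidean de Rham decomposition of a single space, the amenability of $B\times\Omega$, and the measurability of analytic sets. Assuming that $\partial\hX$ has no invariant section, we proceed in three steps.
\begin{itemize}
\item[(1)] A convex function which decreases at a linear rate has a unique direction of steepest descent, and bounded errors do not affect it. With Jung's inequality, this attaches a canonical point at infinity to every convex function without minimum. We deduce that $\hX$ has a minimal invariant subfield $\bY$, on which invariant convex functions are constant.
\item[(2)] Averaging horofunctions on the non-Euclidean factor of $\bY$ shows that almost all of them are affine. A second average shows that those which are not constant define Clifford translations. It follows that $\bY$ is Euclidean.
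\item[(3)] We restrict to the flat $Y_{(b,\omega)}$ the distance from $Y_{(c,\omega)}$. One lemma on invariant pseudometrics shows in turn that its recession function, the function itself, and the flat $Y_{(c,\omega)}$ do not depend on $c$.
\end{itemize}

Several ideas are borrowed. Averaging horofunctions on a minimal set is the method of \cite{AB98}, carried over to fields in \cite{AH14,Duc13}; see also \cite{DGLL15} for averages of other convex functions. Applying Jung's inequality to a limit of distances from nested sets comes from \cite{CL10}, and the uniqueness of the steepest direction is a variant of \cite[Lemma 3.2]{KLM09}. The second average involves the Moreau--Yosida envelope, used in nonpositive curvature by Jost \cite{Jos95}. Studying the distance between two flats through relative metric ergodicity is the idea of \cite{BDL16}, and integrating metrics over $\Omega$ is that of \cite{SS20,SS24}. What we have not found elsewhere is the use of bounded errors in (1), the second average in (2), and the replacement of the four cases by the recession function in (3).

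\medskip
\paragraph{\textbf{Plan of the paper.}} Section \ref{sec_convex} deals with a single space. It contains the geometric input for the three steps (Sections \ref{sec_points}, \ref{sec_affine} and \ref{sec_recession}). In Section \ref{sec_sections} we recall measurable fields (Section \ref{sec_fields}) and prove the lemma on pseudometrics (Section \ref{sec_boundaries}). We then construct $\bY$ (Section \ref{sec_minimal}) and prove Theorem \ref{thm_main} and Proposition \ref{prop_cocycle} (Section \ref{sec_proof}).

\section{Convex functions on CAT(0)-spaces}\label{sec_convex}

No group appears in this section. Throughout, $\calX$ is a complete separable CAT(0)-space with a basepoint $o$.

\subsection{CAT(0)-spaces and telescopic dimension}

Our reference is \cite[Part II]{BH99}. If $(y_t)_{0\le t\le 1}$ is a geodesic segment, then
\begin{equation}\label{eq_cat}
d(x,y_t)^2\le (1-t)\,d(x,y_0)^2+t\,d(x,y_1)^2-t(1-t)\,d(y_0,y_1)^2 .
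\end{equation}
Applying this to the distances from $x'$ and from $y$ to the midpoint of $[x,y']$ gives
\begin{equation}\label{eq_quad}
d(x,y')^2+d(x',y)^2\le d(x,y)^2+d(x',y')^2+d(x,x')^2+d(y,y')^2 .
\end{equation}
The metric is convex on $\calX\times\calX$. The projection $\pi$ onto a non-empty closed convex set $C$ is $1$-Lipschitz and satisfies $d(\pi x,y)^2\le d(x,y)^2-d(x,C)^2$ for $y\in C$.

A \emph{Clifford translation} is an isometry $\tau$ of $\calX$ for which $d(x,\tau x)$ is constant. The \emph{Euclidean de Rham decomposition} \cite[Theorem II.6.15]{BH99} is a splitting $\calX=H\times Z$, with $H$ a Hilbert space, such that the Clifford translations of $\calX$ are exactly the translations along $H$. Thus $Z$ is their space of orbits, and $Z$ has no non-trivial Clifford translation.

We define telescopic dimension as in \cite{SS20}, through Jung's inequality between circumradius and diameter.

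\begin{defn}
The space $\calX$ has \emph{telescopic dimension} at most $n$ if, for each $\delta>0$, all bounded sets $S$ of large enough diameter satisfy $\rad S\le\big(\delta+\sqrt{n/(2n+2)}\big)\diam S$.
\end{defn}

So, in finite telescopic dimension, there are $0<\kappa<1$ and $D\geq 0$ such that
\begin{equation}\label{eq_jung}
\rad S\le \frac{\kappa}{\sqrt2}\diam S+D\qquad\text{for every bounded } S\subset\calX .
\end{equation}
This is all we will use. By projecting, \eqref{eq_jung} passes to closed convex subsets. It fails in a Hilbert space of infinite dimension, as one sees by rescaling an orthonormal sequence.

\subsection{Canonical points at infinity}\label{sec_points}

The \emph{rate of descent} of a Lipschitz function $f:\calX\to\matR$ is
$$s(f)\coloneqq\limsup_{d(o,x)\to\infty}\frac{-f(x)}{d(o,x)},$$
with $s(f)=0$ if $\calX$ is bounded. We call a sequence $(x_k)$ \emph{steepest} if $d(o,x_k)\to\infty$ and $-f(x_k)/d(o,x_k)\to s(f)$. Neither notion changes if we move $o$ or add a bounded function to $f$.

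\begin{lemma}\label{lem_steepest}
If $f$ is convex and Lipschitz and $s(f)>0$, then all steepest sequences converge to the same point $\xi(f)\in\partial\calX$.
\end{lemma}

\begin{proof}
Assume $f(o)=0$ and write $s=s(f)$. Let $(x_k)$ be steepest and let $\eta_k$ be the unit speed geodesic from $o$ to $x_k$. Fix $t>0$ and $0<\varepsilon<s/2$, and choose $R\ge t$ such that $-f\le(s+\varepsilon)\,d(o,\cdot)+\varepsilon R$ on $\calX$. For large $k$ and $l$, convexity gives $-f\ge(s-\varepsilon)R$ at $\eta_k(R)$ and $\eta_l(R)$, hence at their midpoint $z$. So $d(o,z)\ge\theta R$ with $\theta=(s-2\varepsilon)/(s+\varepsilon)$, and by \eqref{eq_cat}
$$d(\eta_k(t),\eta_l(t))\le\frac tR\, d(\eta_k(R),\eta_l(R))\le 2t\sqrt{1-\theta^2}.$$
Since $\theta\to1$ as $\varepsilon\to0$, the $\eta_k$ converge pointwise to a ray, that is, $(x_k)$ converges to a point of $\partial\calX$. Two steepest sequences have the same limit because they can be interlaced.
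\end{proof}

The next lemma turns \eqref{eq_jung} into linear descent.

\begin{lemma}\label{lem_jung}
Assume \eqref{eq_jung}. Let $(p_i)$ be a family of points, indexed by a totally ordered set, such that $\ell_i\coloneqq d(o,p_i)\to\infty$ and $d(p_i,p_j)\le\ell_j+1$ whenever $i<j$. Then $f\coloneqq\limsup_i\,(d(\cdot,p_i)-\ell_i)$ satisfies $s(f)>0$.
\end{lemma}

\begin{proof}
Fix $R\ge1$, keep only the indices with $\ell_i\ge R$, and let $q_i\in[o,p_i]$ be at distance $R$ from $o$. For $i<j$, the comparison angle at $o$ between $p_i$ and $p_j$ has cosine at least
$$\frac{\ell_i^2+\ell_j^2-(\ell_j+1)^2}{2\ell_i\ell_j}\ge-\frac1{\ell_i}\ge-\frac1R .$$
Hence $d(q_i,q_j)\le\sqrt2\,(R+1)$. By \eqref{eq_jung} some point $z_R$ is within $\kappa R+D+1$ of all the $q_i$. As $d(q_i,p_i)=\ell_i-R$, we get
$$f(z_R)\le-(1-\kappa)R+D+1,\qquad d(o,z_R)\le 2R+D+1 .$$
Since $f$ is $1$-Lipschitz, $d(o,z_R)\to\infty$ as $R\to\infty$, and $s(f)\ge(1-\kappa)/2$.
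\end{proof}

We draw two consequences. We write $\Min f$ for the set where $f$ attains its infimum.

\begin{lemma}\label{lem_min}
Assume \eqref{eq_jung}. Let $f:\calX\to\matR$ be continuous and convex, with infimum $m\ge-\infty$, and put $C_t=\{f\le t\}$ for $t>m$.
\begin{itemize}
\item[(i)] If $d(o,C_t)$ stays bounded as $t\downarrow m$, then $\Min f\neq\emptyset$ and $d(\cdot,C_t)\to d(\cdot,\Min f)$ pointwise.
\item[(ii)] Otherwise $\Min f=\emptyset$, and the convex $1$-Lipschitz function
$$f^*\coloneqq\limsup_{t\downarrow m}\big(d(\cdot,C_t)-d(o,C_t)\big)$$
has $s(f^*)>0$. The point $\xi(f^*)$ does not change if we move $o$ or add a constant to $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_t$ be the projection of $o$ onto $C_t$ and let $m<u<t$. In case (i), the inequality $d(p_t,p_u)^2\le d(o,C_u)^2-d(o,C_t)^2$ shows that $p_t$ converges as $t\downarrow m$. The limit lies in $\bigcap_t C_t=\Min f$, so $d(o,C_t)\to d(o,\Min f)$. The same applies to any other basepoint.

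In case (ii) the $C_t$ have empty intersection. The projection onto $C_t$ fixes $p_u$, so $d(p_t,p_u)\le d(o,p_u)$. Thus Lemma \ref{lem_jung} applies to $(p_t)$ with the reverse order, and $s(f^*)>0$ because $d(\cdot,C_t)\le d(\cdot,p_t)$. Adding a constant to $f$ does not alter $f^*$, and moving $o$ alters it by a bounded function.
\end{proof}

Let $K(\calX)$ be the closure of $\{d(\cdot,p)-d(o,p): p\in\calX\}$ under pointwise convergence. It is a compact metrizable space of convex $1$-Lipschitz functions, which we call \emph{horofunctions}. Modulo additive constants it does not depend on $o$.

\begin{lemma}\label{lem_horo}
Assume \eqref{eq_jung}. If $0\in K(\calX)$, then $\calX$ is a point.
\end{lemma}

\begin{proof}
Let $d(\cdot,p_n)-d(o,p_n)\to0$ pointwise. If $(p_n)$ were unbounded, a subsequence would satisfy the hypotheses of Lemma \ref{lem_jung}, giving $s(0)>0$. So we may assume that $d(o,p_n)\to\ell<\infty$. Then $d(x,p_n)\to\ell$ for every $x$, and \eqref{eq_cat} yields $\ell^2\le\ell^2-d(x,y)^2/4$ for all $x,y$.
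\end{proof}

\subsection{Affine functions and Clifford translations}\label{sec_affine}

Let $h:\calX\to\matR$ be $1$-Lipschitz and \emph{affine}, meaning that both $h$ and $-h$ are convex. We set
$$G(x,y)\coloneqq h(y)-h(x)+d(x,y)^2,\qquad e_h(x)\coloneqq\inf_y G(x,y).$$
The function $e_h$ takes values in $[-1/4,0]$. It is convex because $G$ is convex on $\calX\times\calX$, and it is continuous because only the points $y$ with $d(x,y)\le1$ matter in the infimum.

\begin{lemma}\label{lem_clifford}
If $e_h$ and $e_{-h}$ are constant but $h$ is not, then $\calX$ has a non-trivial Clifford translation.
\end{lemma}

\begin{proof}
Since $e_{-h}(y)=\inf_xG(x,y)$, both constants equal $m\coloneqq\inf G$. A short segment along which $h$ decreases shows that $m<0$. In each variable, $G$ satisfies the convexity inequality \eqref{eq_cat}. Therefore, for each value of the other variable, it attains its infimum $m$ at a single point, and at distance $\delta$ from that point it is at least $m+\delta^2$. In particular $\{G=m\}$ is the graph of a bijection $\tau$ of $\calX$, and $\tau$ has no fixed point as $m<0$.

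Let $y=\tau x$ and $y'=\tau x'$, and put $\alpha=d(x,x')$ and $\beta=d(y,y')$. Both $G(x,y')$ and $G(x',y)$ are at least $m+\max(\alpha,\beta)^2$, so
$$2\max(\alpha,\beta)^2\le G(x,y')+G(x',y)-G(x,y)-G(x',y')\le\alpha^2+\beta^2 .$$
The second inequality is \eqref{eq_quad}, since the values of $h$ cancel. Hence $\alpha=\beta$ and $\tau$ is an isometry. Finally, if $\bar x$ and $\bar y$ are the midpoints of $[x,x']$ and $[y,y']$, convexity of the metric gives
$$m\le G(\bar x,\bar y)\le m-\tfrac14\big(d(x,y)-d(x',y')\big)^2 .$$
So $d(x,\tau x)=d(x',\tau x')$.
\end{proof}

\subsection{Recession functions}\label{sec_recession}

Let $g:\matR^k\to[0,\infty)$ be convex and $1$-Lipschitz. As $t\to\infty$, the quotient $(g(x+tv)-g(x))/t$ increases to a limit $r(v)\ge0$ which does not depend on $x$. The \emph{recession function} $r$ is $1$-Lipschitz, positively homogeneous and subadditive. We put
$$w(r)\coloneqq\int_{|u|\le1}r(u)\,u\,du\ \in\matR^k .$$
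Up to a factor, this is the classical Steiner point of the convex set with support function $r$.

\begin{lemma}\label{lem_recession}
If $w(r)=0$, then $V\coloneqq r^{-1}(0)$ is a linear subspace, and $\exp(-g)$ descends to a continuous function on $\matR^k/V$ which vanishes at infinity.
\end{lemma}

\begin{proof}
The set $V$ is a convex cone. Let $v\in V$ be a unit vector and let $u^*=u-2\langle u,v\rangle v$. On the half-ball $U=\{|u|\le 1,\ \langle u,v\rangle>0\}$ subadditivity gives $r(u)\le r(u^*)$, while
$$0=\langle w(r),v\rangle=\int_U\big(r(u)-r(u^*)\big)\langle u,v\rangle\,du .$$
So $r(u)=r(u^*)$ on $U$, and $u=v$ gives $-v\in V$. Thus $V$ is a subspace, and $g$ is $V$-invariant because $g(x+v)\le g(x)+r(v)$. On the unit sphere of $V^\perp$ the $1$-Lipschitz functions $u\mapsto g(tu)/t$ converge uniformly to the positive function $r$, so $g$ is proper on $V^\perp$.
\end{proof}

\section{Invariant sections and boundary maps}\label{sec_sections}

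We now apply the previous lemmas fiberwise. After recalling fields and boundaries, we construct an invariant Euclidean subfield over $B\times\Omega$ and show that it comes from $\Omega$. The group $\Gamma$ is countable, so we freely discard null sets and take measurable functions to be Borel.

\subsection{Measurable fields}\label{sec_fields}

Let $A$ be a standard Borel space with a $\Gamma$-action and a quasi-invariant probability measure. The following notions are those of \cite{AH14,Duc13,SS20}.

\begin{defn}
A \emph{measurable field} $\bX$ over $A$ is a family $(X_a)_{a\in A}$ of complete metric spaces, each with a dense sequence $(x^n_a)_{n\in\matN}$, such that the functions $a\mapsto d(x^n_a,x^m_a)$ are measurable. We call $(x^n)$ the \emph{fundamental family} and use $o=x^0$ as basepoint. A \emph{section} is a family $x_a\in X_a$ for which all the functions $d(x_a,x^n_a)$ are measurable. An \emph{isometric action} is a family of isometries $\sigma(\gamma,a):X_a\to X_{\gamma a}$ which carry sections to sections and satisfy $\sigma(\gamma\gamma',a)=\sigma(\gamma,\gamma'a)\sigma(\gamma',a)$.

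Suppose that the fibers are CAT(0). A \emph{subfield} is a family of non-empty closed convex sets $Y_a\subset X_a$ with $d(x_a,Y_a)$ measurable for all sections $x$. It is \emph{Euclidean} if each $Y_a$ is isometric to some $\matR^k$. A \emph{section of} $\partial\bX$ is a family $\xi_a\in\partial X_a$ whose Busemann cocycles $\beta_{\xi_a}(x_a,y_a)$ are measurable for all sections $x,y$.
\end{defn}

Pointwise limits of sections are sections, and so is the first $x^n_a$ which satisfies a given measurable condition. Taking limits of approximate solutions, one sees that points on segments between sections, and projections of sections onto subfields, are again sections. In particular a subfield is itself a field, with the projections of the $x^n$ as fundamental family.

By a \emph{convex function on} $\bX$ we mean a family of continuous convex functions $f_a:X_a\to\matR$ with $f_a(x_a)$ measurable for all sections $x$. It is \emph{invariant up to constants} if each $f_{\gamma a}\circ\sigma(\gamma,a)-f_a$ is constant on $X_a$.

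\begin{oss}\label{rem_measurable}
If the $f_a$ are Lipschitz and $s(f_a)>0$, then $\xi(f_a)$ is a section of $\partial\bX$. Indeed, $s(f_a)$ can be computed on the fundamental family, so it is measurable. For each $k\geq 1$ take the first $x=x^n_a$ with $d(o_a,x)>k$ and $-f_a(x)/d(o_a,x)>s(f_a)-1/k$. This gives a steepest sequence of sections. By Lemma \ref{lem_steepest}, the point at time $t$ of the ray from $o_a$ to $\xi(f_a)$ is a section for each $t$, so the Busemann cocycle is measurable.
\end{oss}

The space $A$ is \emph{amenable} if, whenever $\Gamma$ acts by linear isometries on a measurable field of separable Banach spaces over $A$, each invariant measurable field of non-empty weak-$*$ compact convex subsets of the dual unit balls has an invariant section.

\subsection{Boundaries and invariant pseudometrics}\label{sec_boundaries}

\begin{defn}[{\cite{BF14}}]\label{def_boundary}
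An amenable $\Gamma$-space $(B,\nu)$ is a \emph{$\Gamma$-boundary} if the two projections $B\times B\to B$ are \emph{relatively metrically ergodic}. For the first projection this means the following. Let $p:M\to T$ be an equivariant Borel map of standard Borel $\Gamma$-spaces whose fibers carry separable metrics, given by an invariant Borel function on $M\times_pM$. If $F:B\times B\to M$ is measurable and equivariant and $p\circ F$ depends only on the first variable, then so does $F$.
\end{defn}

From now on $\Gamma$, $B$, $\Omega$ and $\bX$ are as in Theorem \ref{thm_main}, and $A\coloneqq B\times\Omega$ with the diagonal action. The product of an amenable $\Gamma$-space with any $\Gamma$-space is amenable \cite[Proposition 4.3.4]{Zim84}, so $A$ is amenable. The \emph{extended field} $\hX$ has fiber $X_\omega$ at $a=(b,\omega)$, with the fundamental family and the action of $\bX$.

Following \cite{VPZ13}, we call a measurable pseudometric $\rho:B\times B\to[0,\infty]$ \emph{admissible} if, for almost every $c$, all balls of positive radius around $c$ have positive measure. This holds if $\rho(c,c')\le d(\varphi(c),\varphi(c'))$ almost everywhere for some measurable map $\varphi$ to a separable metric space, since almost every $\varphi(c)$ lies in the support of $\varphi_*\nu$. The next lemma is the form of \cite[Theorem 1]{SS24} that we need, and we prove it directly.

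\begin{lemma}\label{lem_ergodic}
Let $(\rho_a)_{a\in A}$ be admissible pseudometrics on $B$ such that $\rho_a(c,c')$ is a measurable $\Gamma$-invariant function on $A\times B\times B$. Then this function vanishes almost everywhere. In particular, $A$ is ergodic.
\end{lemma}

\begin{proof}
Truncating, we may assume $\rho\le1$. The pseudometrics $\bar\rho_b\coloneqq\int_\Omega\rho_{(b,\omega)}\,d\mu(\omega)$ form an invariant family, because $\mu$ is invariant. We check that almost all of them are admissible. Fix a typical $b$ and $\varepsilon>0$. By Fubini's theorem, a $\nu^{\matN}$-typical sequence $(c_n)$ has the property that, for almost every $(c,\omega)$, there is a first index $n=N_c(\omega)$ with $\rho_{(b,\omega)}(c,c_n)<\varepsilon$. Then
$$\bar\rho_b(c,c')\le2\varepsilon+\mu\{N_c\ne N_{c'}\}.$$
The last term is a separable metric on classes of measurable maps $\Omega\to\matN$, so almost every $\bar\rho_b$-ball of radius $3\varepsilon$ has positive measure.

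Let $L$ be the Polish space of classes of measurable functions $B\to[0,1]$, with convergence in measure. The distance $\|u-u'\|_\infty$ is Borel and $\Gamma$-invariant on $L\times L$. Put $u_{b,c}\coloneqq\bar\rho_b(c,\cdot)\in L$ and
$$M\coloneqq\big\{(b,u)\in B\times L\ :\ \nu\{c:\|u-u_{b,c}\|_\infty<1/k\}>0\text{ for all }k\geq 1\big\}.$$
This set is Borel, and it is invariant once a null set of $b$'s is discarded. Its fibers over $B$ are separable for $\|\cdot\|_\infty$, because the points of a $2/k$-separated subset of a fiber give disjoint sets of positive measure. Since $\|u_{b,c}-u_{b,c'}\|_\infty\le\bar\rho_b(c,c')$, the equivariant map $F(b,c)=(b,u_{b,c})$ takes almost all its values in $M$. By Definition \ref{def_boundary}, $\bar\rho_b(c,c')$ does not depend on $c$. By symmetry it is essentially constant in $(c,c')$, and by admissibility the constant is $0$. Hence $\rho=0$.

If $W\subset A$ is invariant, apply this to $\rho_{(b,\omega)}(c,c')=|1_W(c,\omega)-1_W(c',\omega)|$. It follows that $W$ comes from an invariant subset of $\Omega$, so it is null or conull.
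\end{proof}

\subsection{Minimal subfields are Euclidean}\label{sec_minimal}

In this subsection we assume that $\partial\hX$ has no invariant section.

\begin{prop}\label{prop_minimal}
There is an invariant subfield $\bY\subset\hX$ on which every convex function that is invariant up to constants is constant on almost every fiber.
\end{prop}

\begin{proof}
Let $f$ be a convex function on an invariant subfield, invariant up to constants. We claim that the sets $\Min f_a$ form an invariant subfield. For $t>\inf f_a$, the set $C_{a,t}=\{f_a\le t\}$ is the closure of $\{f_a<t\}$. So $d(x_a,C_{a,t})$ can be computed on the fundamental family of the subfield, and it is measurable in $a$ for every section $x$. It is also convex, hence continuous, in $t$, so the limits in Lemma \ref{lem_min} may be taken over rational $t$. By ergodicity, one of the two cases of that lemma holds almost everywhere. In case (ii), $\xi(f_a^*)$ would be an invariant section of $\partial\hX$ by Remark \ref{rem_measurable}. So case (i) holds, and the claim follows.

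It now suffices to find a minimal invariant subfield $\bY$, since on it the claim gives $\Min f_a=Y_a$. The bounded quantity
$$\Phi(\bY)\coloneqq\sum_n2^{-n}\int_A\arctan d(x^n_a,Y_a)\,da$$
increases strictly when $\bY$ is replaced by a proper subfield. Choose invariant subfields $\hX=\bY^0\supset\bY^1\supset\cdots$ such that $\Phi(\bY')\le\Phi(\bY^k)+1/k$ for all invariant $\bY'\subset\bY^{k-1}$, and apply the claim to
$$f_a(x)\coloneqq\sum_{k\ge1}2^{-k}\big(d(x,Y^k_a)-d(o_a,Y^k_a)\big).$$
If $x\in Y_a^{k-1}\setminus Y^k_a$, projecting $x$ onto $Y^k_a$ lowers the $k$-th term and raises no other. So the invariant subfield $Y_a\coloneqq\Min f_a$ lies in every $\bY^k$. Any invariant $\bY'\subset\bY$ then satisfies $\Phi(\bY')\le\Phi(\bY)+1/k$ for all $k$, hence $\bY'=\bY$.
\end{proof}

\begin{prop}\label{prop_flat}
The subfield $\bY$ is Euclidean.
\end{prop}

\begin{proof}
Let $Y_a=H_a\times Z_a$ be the de Rham decomposition. Both factors satisfy \eqref{eq_jung}, so $H_a$ has finite dimension and we must show that $Z_a$ is a point.

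We first check that the $Z_a$, with the image of a fundamental family $(y^i)$ of $\bY$, form a measurable field $\bZ$. The distance between the images of $y^i_a$ and $y^j_a$ is the infimum of $d(\tau y^i_a,y^j_a)$ over all Clifford translations $\tau$. Encode $\tau$ by an array $n\in\matN^{\matN\times\matN}$ with $\tau y^i_a=\lim_ky_a^{n(i,k)}$. An array is such a code exactly when the limits exist, are dense, have the same mutual distances as the $y^i_a$, and are all equally far from the corresponding $y^i_a$. These conditions are Borel in $(a,n)$. So the set of $a$ where the infimum is less than a given number is analytic, hence measurable \cite[Theorem 21.10]{Kec95}. Isometries conjugate Clifford translations to Clifford translations, so $\Gamma$ acts on $\bZ$. Convex functions on $\bZ$ lift to $\bY$, so the conclusion of Proposition \ref{prop_minimal} holds for $\bZ$.

The Banach spaces $C(K(Z_a))$ form a measurable field with a $\Gamma$-action. A fundamental family is given by the rational polynomials in the evaluations at the fundamental family of $\bZ$. Their maxima and norms are measurable, because they can be computed on the normalized distance functions from the points of that family. By amenability there is an invariant measurable family of probability measures $\lambda_a$ on $K(Z_a)$.

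We now average twice, using the following observation. If an average of continuous convex functions on $Z_a$ is constant, then almost all of them are affine, since the midpoint inequality is almost surely an equality for each pair in a countable dense set. First, the convex function
$$x\mapsto\int h(x)\,d\lambda_a(h)$$
on $\bZ$ is invariant up to constants. So it is constant on the fibers, and $\lambda_a$-almost every $h$ is affine. Second, in the notation of Section \ref{sec_affine}, consider
$$x\mapsto\int\big(\exp e_h(x)+\exp e_{-h}(x)\big)\,d\lambda_a(h).$$
This is an invariant convex function on $\bZ$; it is measurable because the infima defining $e_{\pm h}$ may be taken over the fundamental family. So it is constant on the fibers as well, and $\exp e_{\pm h}$ is affine for almost every $h$. As $e_{\pm h}$ is convex and $\exp$ is increasing and strictly convex, $e_h$ and $e_{-h}$ are constant.

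Since $Z_a$ has no non-trivial Clifford translation, Lemma \ref{lem_clifford} shows that $\lambda_a$-almost every $h$ is constant. Thus $0\in K(Z_a)$, and $Z_a$ is a point by Lemma \ref{lem_horo}.
\end{proof}

\begin{oss}
The two propositions use only that $A$ is amenable and ergodic. They therefore reprove \cite[Theorem 1.8]{Duc13} for countable groups.
\end{oss}

\subsection{Existence of invariant sections and boundary maps}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $\partial\hX$ has no invariant section, and let $\bY$ be the Euclidean subfield given by Propositions \ref{prop_minimal} and \ref{prop_flat}. We show that $Y_{(b,\omega)}$ does not depend on $b$.

The Gram--Schmidt process, applied to a fundamental family, identifies $Y_a$ measurably with $\matR^k$, where $k$ is constant by ergodicity. In these coordinates $\Gamma$ acts through affine isometries. For $a=(b,\omega)\in A$ and $c\in B$, consider the convex $1$-Lipschitz function
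$$g_{a,c}:Y_a\to[0,\infty),\qquad g_{a,c}(x)\coloneqq d(x,Y_{(c,\omega)}),$$
and its recession function $r_{a,c}$. Both are measurable and equivariant in $(a,c)$, the action on $r_{a,c}$ being through the linear parts. We apply Lemma \ref{lem_ergodic} to three invariant families of pseudometrics. Each is measurable, being a supremum which can be taken over a countable set.

\emph{Step 1.} The pseudometrics
$$\rho_a(c,c')\coloneqq\sup_{|v|\le1}|r_{a,c}(v)-r_{a,c'}(v)|$$
are admissible, because the space of continuous functions on the unit ball is separable. Hence $r_{a,c}$ equals a function $r_a$ for almost every $c$, and $r_a$ is measurable and equivariant in $a$. The linear function $x\mapsto\langle w(r_a),x\rangle$ on $\bY$ is invariant up to constants, so $w(r_a)=0$ by Proposition \ref{prop_minimal}.

\emph{Step 2.} By Lemma \ref{lem_recession}, $V_a\coloneqq r_a^{-1}(0)$ is a subspace, and for almost every $c$ the function $\exp(-g_{a,c})$ lies in the separable Banach space $C_0(\matR^k/V_a)$. So the pseudometrics
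$$\rho_a(c,c')\coloneqq\sup_{x\in Y_a}\big|\exp(-g_{a,c}(x))-\exp(-g_{a,c'}(x))\big|$$
are admissible, and $g_{a,c}$ equals a function $g_a$ for almost every $c$. This is an invariant convex function on $\bY$, so it is constant on the fibers by Proposition \ref{prop_minimal}.

\emph{Step 3.} We have shown that, for almost every $(c,c',\omega)$, the distance from each of the flats $Y_{(c,\omega)}$ and $Y_{(c',\omega)}$ is constant on the other. Thus, if $y$ is any section of $\bY$, their Hausdorff distance
$$\rho_{(b,\omega)}(c,c')\coloneqq\sup_{x\in X_\omega}\big|d(x,Y_{(c,\omega)})-d(x,Y_{(c',\omega)})\big|$$
is at most $d(y_{(c,\omega)},y_{(c',\omega)})$. Since $X_\omega$ is separable, these pseudometrics are admissible, and so they vanish.

By Fubini's theorem there is $c_0\in B$ such that $E_\omega\coloneqq Y_{(c_0,\omega)}$ is a Euclidean subfield of $\bX$ and $Y_{(b,\omega)}=E_\omega$ almost everywhere. This subfield is invariant because $\bY$ is, contrary to the hypothesis.
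\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_cocycle}]
The cocycle $\sigma$ is an isometric action on the field $X_\omega=\calX$, whose fundamental family is a dense sequence of constants. If it preserves no Euclidean subfield, Theorem \ref{thm_main} gives a section $\phi$ of $\partial\hX$ with $\phi(\gamma b,\gamma\omega)=\sigma(\gamma,\omega)\phi(b,\omega)$. For a constant field, sections at infinity are the same thing as measurable maps to $\partial\calX$ \cite[Section 3]{BDL16}, so $\phi$ is the required map.
\end{proof}

\end{document}
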